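\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Pf{\operatorname{Pf}}
\def\ep{\varepsilon}

\begin{document}
\title{Exact Spin Flavor Conversion of Three Ultra-High Energy Majorana Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravitationally driven spin flavor transitions of Majorana neutrinos in Active
Galactic Nuclei (AGN) are studied for three flavors, without assuming that the
resonances are adiabatic or well separated. We take a potential that reverses
its sign as a hyperbolic tangent, in a magnetic field of constant strength, and
obtain all the transition probabilities among the six levels as one product of
hyperbolic sines. The masses, the three complex transition moments, and the
height and width of the potential are arbitrary. The two level formula of
Demkov and Kunike and the six level Landau--Zener formula of Sinitsyn are
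limiting cases. We also find the exact flavor summed probabilities for escape
through a monotonically falling potential. A bound on the magnetic moment that
guarantees conversion is derived, and the resulting fluxes are discussed.
\end{abstract}

\begin{center}
\subsection*{1. Introduction}
\end{center}

Neutrinos of PeV energy can reach us from the immediate neighborhood of the
black hole in an AGN. If they are Majorana particles with transition magnetic
moments, the magnetic field there can turn a neutrino of one flavor into an
antineutrino of another, and the process can be resonant~\cite{lm}.
Roy~\cite{roy}, building on~\cite{prw}, argued that in an AGN such resonances
are driven by gravity and not by matter, and estimated that a moment of
$10^{-13}\mu_B$ would halve the muon neutrino flux. That estimate and its
extension~\cite{rw} keep two flavors and treat each resonance separately, in
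the adiabatic or Landau--Zener approximation. With three flavors there are six
resonances, and for the measured mass splittings they overlap.

Exact results for this problem are scarce. It can be solved in constant
fields~\cite{const}, and when the masses are negligible and the field keeps its
direction~\cite{brdar}. Three flavor studies of varying backgrounds otherwise
use numerical integration or approximations~\cite{brdar,recent}. A hyperbolic
tangent potential has been solved for two levels~\cite{dk}. The closest result
to ours was found outside neutrino physics: Sinitsyn~\cite{s6} gave the
transition probabilities for six levels coupled as ours are, when the potential
grows linearly without limit.

Here we solve the six level problem for a hyperbolic tangent of any height and
width. The answer is eqn.~(\ref{main}). To our knowledge it is the first exact
solution of three flavor spin flavor conversion, with general masses and
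moments, in a smoothly varying potential of finite height. Two ideas in the
derivation are borrowed. Transition probabilities were obtained from monodromy
in~\cite{knl}, and analytic continuation and time reversal were used to
constrain multilevel scattering matrices in~\cite{sym}. What is new is that for
three flavors these constraints fix every probability, through a pair of
identities for $4\times4$ minors.

\begin{center}
\subsection*{2. Three Flavor Oscillations in the AGN Environment}
\end{center}

The neutrino field obeys
\begin{equation}
\left[\,i e^\mu_a\gamma^a(\partial_\mu+\omega_\mu)-m+J_a\gamma^a\gamma_5
+\mu\,\sigma^{ab}F_{ab}\,\right]\psi=0 ,
\label{dirac}
\end{equation}
in the notation of~\cite{roy}. For three Majorana flavors the transition
moments form a complex antisymmetric $3\times3$ matrix $\mu$. The reduction of
eqn.~(\ref{dirac}) to an evolution equation along a geodesic is carried out
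in~\cite{prw,rw}. We take it as our starting point and neglect matter, as is
done there. In the mass basis
$(\nu_1,\nu_2,\nu_3,\bar\nu_1,\bar\nu_2,\bar\nu_3)$ it reads
\begin{equation}
i\frac{d\psi}{dl}=
\begin{pmatrix}\Lambda+V&\mu B^*\\ \mu^\dagger B&\Lambda-V\end{pmatrix}\psi .
\end{equation}
Here $l$ is the affine parameter multiplied by the energy $E$,
$B=|B|e^{i\phi}$ is the transverse magnetic field, and $V=-p\cdot J_G/E$ is the
flavor blind potential due to the gravitational current $J_G$. The entries of
$\Lambda={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$ are $m_i^2/2E$ less their
mean, so that ${\rm Tr}\,\Lambda=0$.

Factoring $e^{-i\phi/2}$ out of the neutrino amplitudes and $e^{i\phi/2}$ out
of the antineutrino amplitudes gives the Hamiltonian
\begin{equation}
H(l)=H_0+v(l)\,\Sigma,\qquad
H_0=\begin{pmatrix}\Lambda&h\\ h^\dagger&\Lambda\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
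\label{ham}
\end{equation}
with $h=|B|\mu=-h^T$ and $v=V-\frac12\,d\phi/dl$.\footnote{The second term is
the known potential of a twisting field~\cite{twist}. Rotating the local frame
about the ray changes $V$ and $\phi$ but not $v$. Our results therefore hold
equally when $v$ comes from a twist of the field lines.}

The scales in eqn.~(\ref{ham}) are not well separated. A black hole of
$10^8M_\odot$ has $r_g\simeq1.5\times10^{18}\,{\rm eV}^{-1}$. At $E=1$~PeV the
quantity $r_g\Delta m^2/2E$ is $0.06$ for the solar splitting and $1.9$ for the
atmospheric one, while a moment of $10^{-13}\mu_B$ in a field of 1~Tesla gives
$r_g|h_{ij}|\simeq9$. The Kerr potential found in~\cite{rw} has
$r_g|V|\lesssim1$ and opposite signs on the two sides of the equatorial plane.
The resonances are thus wider than their spacing, and the potential cannot be
replaced by an unbounded linear function.

As in~\cite{rw} we hold $|B|$ constant across the resonance region. In place of
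the linear potential we use the model profile
\begin{equation}
v(l)=v_0\tanh(l/L),\qquad v_0\ne0,\quad L>0 .
\label{prof}
\end{equation}
On the two sides of this layer the Hamiltonian tends to
$H_\pm=H_0\pm v_0\Sigma$.

The antisymmetry of $h$ gives a Kramers symmetry. Write $\psi=(\xi,\zeta)$ with
three components in each half, and define the antiunitary map
$T(\xi,\zeta)=(\zeta^*,-\xi^*)$. Since $h^T=-h$ and $h^\dagger=-h^*$,
\begin{equation}
TH_0=H_0T,\qquad T\Sigma=-\Sigma T,\qquad T^2=-1 .
\label{T}
\end{equation}
If $u_a$ are orthonormal eigenvectors of $H_-$ with eigenvalues $\omega_a$,
$a=1,\dots,6$, then $Tu_a$ are eigenvectors of $H_+$ with the same eigenvalues.
We call $u_a$ the incoming level $a$ and $Tu_a$ the outgoing level $a$. Note
that $\sum_a\omega_a=0$.

The levels are the roots of an explicit polynomial. Put $n_1=|h_{23}|$,
$n_2=|h_{13}|$ and $n_3=|h_{12}|$. The $2\times2$ minors of $h$ have moduli
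$n_kn_l$, and $\det h=0$. Expanding in powers of $h$ then gives
\begin{equation}
\det(\omega-H_\pm)=Q(\omega-v_0)\,Q(\omega+v_0)
+4v_0^2\sum_k n_k^2\left[(\omega-\lambda_k)^2-v_0^2\right],
\label{sextic}
\end{equation}
where $Q(x)=\prod_k(x-\lambda_k)-\sum_kn_k^2(x-\lambda_k)$.

The matrix $h$ couples the states in a ring
$\nu_1,\bar\nu_2,\nu_3,\bar\nu_1,\nu_2,\bar\nu_3$. The cofactor of the
$(\nu_1,\bar\nu_1)$ entry of $\omega-H_\pm$ has one term for each of the two
arcs joining these states. Each term is the product of the three couplings on
that arc, times the $2\times2$ determinant of the states inside the other arc.
The two products of couplings are opposite. The cofactor therefore has modulus
\begin{equation}
2\,|v_0(\lambda_3-\lambda_2)|\,n_1n_2n_3
\label{cof}
\end{equation}
for every $\omega$. Hence, for distinct masses and nonzero moments,
$\omega-H_\pm$ has rank at least five and the levels never cross. Below we
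assume only that the $\omega_a$ are distinct. Degenerate cases are limits of
this one.

\begin{center}
\subsection*{3. Exact Probabilities of the Allowed Transitions}
\end{center}

Let $P_{ab}$ be the probability that a neutrino entering the layer in level $b$
leaves it in level $a$, and define
\begin{equation}
\ep_a=\tfrac12\pi L\,\omega_a,\qquad \kappa=\tfrac12\pi L\,v_0 .
\end{equation}
Our main result is that $P_{aa}=0$ and, for $a\ne b$,
\begin{equation}
\boxed{\;P_{ab}=\prod_{c\ne a,b}
\frac{\sinh^2(\ep_a+\ep_b+\ep_c)-\sinh^2\kappa}
{\sinh(\ep_a-\ep_c)\,\sinh(\ep_b-\ep_c)}\;}
\label{main}
\end{equation}
where $c$ runs over the four remaining levels. This is exact for the
Hamiltonian (\ref{ham}) with the profile (\ref{prof}).\footnote{If the true
Hamiltonian differs from the model by an integrable Hermitian $\delta H(l)$,
Duhamel's formula shows that each $\sqrt{P_{ab}}$ changes by at most
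$\int\|\delta H\|\,dl$.} By eqn.~(\ref{sextic}) the probabilities do not depend
on the phases of the moments. We derive eqn.~(\ref{main}) in four steps.

\medskip\noindent{\it (i) The scattering matrix is antisymmetric.}
Let $\psi_a^-$ be the solution that approaches $e^{-i\omega_al}u_a$ as
$l\to-\infty$. By eqn.~(\ref{T}), $TH(-l)=H(l)T$. So
$\psi_a^+(l)=T\psi_a^-(-l)$ is also a solution, and it approaches
$e^{-i\omega_al}Tu_a$ as $l\to+\infty$. Take these solutions as the columns of
matrices $\Psi_-$ and $\Psi_+$, which are unitary for real $l$. Then
$\Psi_-=\Psi_+S$ with $S$ constant and unitary, and $P_{ab}=|S_{ab}|^2$.
Writing $\psi_a^-(0)=(\xi_a,\zeta_a)$,
\begin{equation}
S_{ab}=\langle T\psi_a^-(0),\psi_b^-(0)\rangle
=\zeta_a^T\xi_b-\xi_a^T\zeta_b=-S_{ba}.
\end{equation}
In particular $P_{aa}=0$.

\medskip\noindent{\it (ii) Continuation around a pole.}
We use the following standard theorem~\cite{cl}. Suppose that
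$z\,d\psi/dz=A(z)\psi$, with $A$ analytic in a disk about $z=0$, and that no
two eigenvalues of $A(0)$ differ by a nonzero integer. Then there is a
fundamental matrix $\Phi(z)\,z^{A(0)}$, with $\Phi$ analytic in the disk and
$\Phi(0)=1$. In each application below the eigenvalues are purely imaginary, so
the hypothesis holds.

Apply the theorem in the unit disks of $z=e^{2l/L}$ and of $z=e^{-2l/L}$. It
shows that $\Psi_-$ is analytic for ${\rm Re}\,l<0$, that $\Psi_+$ is analytic
for ${\rm Re}\,l>0$, and that in these half planes
\begin{equation}
\Psi_\mp(l+i\pi L)=\Psi_\mp(l)\,D^2,\qquad D={\rm diag}(e^{\ep_a}).
\label{per}
\end{equation}
The potential has a pole at $l_0=i\pi L/2$. When $\Psi_-$ is continued into the
right half plane below this pole, through $l=0$, it becomes $\Psi_+S$. By
eqn.~(\ref{per}), when it is continued above the pole, through $l=i\pi L$, it
becomes $\Psi_+D^{-2}SD^2$. A counterclockwise circuit of $l_0$ therefore acts
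as
\begin{equation}
\Psi_-\to\Psi_-\,D^{-2}S^\dagger D^2S,\qquad
\Psi_+\to\Psi_+\,SD^{-2}S^\dagger D^2 .
\label{mon}
\end{equation}
The residue of $H$ at $l_0$ is $v_0L\Sigma$. The theorem gives a fundamental
matrix $\Phi\,(l-l_0)^{-iv_0L\Sigma}$ there, which the circuit multiplies on
the right by $e^{4\kappa\Sigma}$. Both matrices in eqn.~(\ref{mon}) are thus
similar to $e^{4\kappa\Sigma}$.

Now set
\begin{equation}
X=DSD^{-1},\qquad Y=D^{-1}SD=(X^\dagger)^{-1},\qquad W=X^\dagger X .
\end{equation}
The first matrix in eqn.~(\ref{mon}) is $D^{-1}WD$. So the Hermitian matrix $W$
has the eigenvalues $e^{4\kappa}$ and $e^{-4\kappa}$, three times each. Define
$C=\frac12(X+Y)$ and $N=\frac12(X-Y)$, that is
\begin{equation}
C_{ab}=S_{ab}\cosh(\ep_a-\ep_b),\qquad N_{ab}=S_{ab}\sinh(\ep_a-\ep_b).
\end{equation}
The matrix $C$ is antisymmetric, and $N$ is symmetric with zero diagonal. From
$X^\dagger Y=1$, $Y^\dagger Y=W^{-1}$ and $W+W^{-1}=2\cosh4\kappa$ we get
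\begin{equation}
C^\dagger C=\cosh^22\kappa,\qquad N^\dagger N=\sinh^22\kappa .
\label{unit}
\end{equation}
Also $X\pm Y=Y(W\pm1)$ and $\det Y=\det S$, whence
\begin{equation}
\det N=-\det S\,\sinh^62\kappa,\qquad \Pf C=\Pf S\,\cosh^32\kappa ,
\label{dets}
\end{equation}
where $\Pf$ is the Pfaffian. To fix the sign in the second relation, replace
$D$ by $D^t$ with $0\le t\le1$ in the definitions of $C$ and $W$. The square of
$\Pf C_t/\Pf S$ is $\det\frac12(W_t+1)>0$. This ratio is therefore real and
never zero, and it equals $1$ at $t=0$.

\medskip\noindent{\it (iii) The $4\times4$ minors.}
Nothing so far depends on the order in which the levels are numbered. Choose
any numbering with $S_{56}\ne0$. Put $2\delta=\ep_5-\ep_6$, and let a prime
denote the block with indices $1,\dots,4$.

For an invertible $6\times6$ matrix $A$, Jacobi's identity says that $\det A'$
is $\det A$ times the determinant of the $(5,6)$ block of $A^{-1}$. For
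antisymmetric $A$ its Pfaffian form is $\Pf A'=(A^{-1})_{65}\Pf A$. The
inverses of $S$, $C$ and $N$ are known from unitarity and eqn.~(\ref{unit}).
Using eqn.~(\ref{dets}) we find
\begin{align}
\Pf S'&=S_{56}^*\,\Pf S\ne0,\label{m1}\\
\Pf C'&=\Pf S'\,\cosh2\kappa\,\cosh2\delta,\label{m2}\\
\det N'&=(\Pf S')^2\sinh^22\kappa\,\sinh^22\delta.\label{m3}
\end{align}

We now compute the left hand sides directly. Let
\begin{align*}
\alpha_1&=S_{12}S_{34},& y_1&=\cosh(\ep_1+\ep_2-\ep_3-\ep_4),\\
\alpha_2&=-S_{13}S_{24},& y_2&=\cosh(\ep_1-\ep_2+\ep_3-\ep_4),\\
\alpha_3&=S_{14}S_{23},& y_3&=\cosh(\ep_1-\ep_2-\ep_3+\ep_4),
\end{align*}
and let $(ijk)$ run over the cyclic permutations of $(123)$. By the addition
formulas, $N_{12}N_{34}$, $N_{13}N_{24}$ and $N_{14}N_{23}$ equal
$\rho_i=\frac12\alpha_i(y_j-y_k)$ for $i=1,2,3$, and
\[
\Pf S'=\sum\alpha_i,\quad
\Pf C'=\tfrac12\sum\alpha_i(y_j+y_k),\quad
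\det N'=\sum(\rho_i^2-2\rho_j\rho_k).
\]
These three quantities describe a single quadratic polynomial,
\begin{equation}
q(y)=\sum\alpha_i\,(y-y_j)(y-y_k).
\end{equation}
Its leading coefficient is $\Pf S'$ and its linear coefficient is $-2\Pf C'$.
In its discriminant the coefficient of $\alpha_1^2$ is $(y_2-y_3)^2$, that of
$\alpha_1\alpha_2$ is $-2(y_2-y_3)(y_3-y_1)$, and the rest follow cyclically.
The discriminant is thus $4\det N'$. By eqns.~(\ref{m2}) and (\ref{m3}) the
roots are $\cosh2\kappa\cosh2\delta\pm\sinh2\kappa\sinh2\delta$, so that
\begin{equation}
q(y)=\Pf S'\,\left[y-\cosh(2\delta+2\kappa)\right]
\left[y-\cosh(2\delta-2\kappa)\right].
\label{fact}
\end{equation}

We evaluate this at $y=y_1$. Write $s_{ab}=\sinh(\ep_a-\ep_b)$ and
\[
G_{abc}=\sinh(\ep_a+\ep_b+\ep_c+\kappa)\,\sinh(\ep_a+\ep_b+\ep_c-\kappa),
\]
which is the numerator in eqn.~(\ref{main}). We have $y_1-y_2=2s_{14}s_{23}$
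and $y_1-y_3=2s_{13}s_{24}$. With $2\sigma=\ep_1+\ep_2-\ep_3-\ep_4$, the
condition $\sum\ep_a=0$ gives $\sigma+\delta=\ep_1+\ep_2+\ep_5$ and
$\sigma-\delta=\ep_1+\ep_2+\ep_6$. The product of the two brackets in
eqn.~(\ref{fact}) is then $4G_{125}G_{126}$. Multiplying by $S_{56}/\Pf S$ and
using eqn.~(\ref{m1}), we obtain
\begin{equation}
Z\equiv\frac{S_{12}S_{34}S_{56}}{\Pf S}
=P_{56}\,\frac{G_{125}\,G_{126}}{s_{13}s_{23}s_{14}s_{24}}
\qquad\mbox{whenever } S_{56}\ne0 .
\label{key}
\end{equation}

\medskip\noindent{\it (iv) The probabilities.}
Take any two levels and call them 1 and 2.

Suppose first that $S_{12}=0$. The block of $S$ on the other four levels is not
zero, since otherwise $S$ would be singular. We can therefore number those
levels so that $S_{56}\ne0$. Eqn.~(\ref{key}) gives $G_{125}G_{126}=0$, and
both sides of eqn.~(\ref{main}) vanish.

Suppose now that $S_{12}\ne0$. By eqn.~(\ref{m1}), with the pairs $(12)$ and
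$(56)$ exchanged, the block on the other four levels has a nonzero Pfaffian. We
can then number them so that $S_{34}S_{56}\ne0$. Exchanging the pairs $(34)$
and $(56)$ is an even permutation and leaves $Z$ unchanged, so
eqn.~(\ref{key}) also gives
\begin{equation}
Z=P_{34}\,\frac{G_{123}\,G_{124}}{s_{15}s_{25}s_{16}s_{26}} .
\label{key2}
\end{equation}
This shows that $Z$ is real. Since $|\Pf S|=1$, we have
$Z^2=P_{12}P_{34}P_{56}$. Multiplying eqns.~(\ref{key}) and (\ref{key2}) and
cancelling $P_{34}P_{56}$ leaves
$P_{12}=\prod_{c=3}^6G_{12c}/(s_{1c}s_{2c})$. This completes the derivation of
eqn.~(\ref{main}).

\medskip\noindent{\it Known limits.}
If $h_{13}=h_{23}=0$ the levels are $\lambda_3\pm v_0$,
$-\frac12\lambda_3\pm r_+$ and $-\frac12\lambda_3\pm r_-$, where
$r_\pm^2=[v_0\pm\frac12(\lambda_2-\lambda_1)]^2+|h_{12}|^2$. For the jump
between $-\frac12\lambda_3+r_+$ and $-\frac12\lambda_3-r_-$, most factors in
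eqn.~(\ref{main}) cancel. What remains is the two level formula~\cite{dk},
\begin{equation}
P=\frac{\sinh^2(\pi Lv_0)-\sinh^2[\frac12\pi L(r_+-r_-)]}
{\sinh(\pi Lr_+)\,\sinh(\pi Lr_-)} .
\end{equation}

Next take $\lambda_1<\lambda_2<\lambda_3$, put $v_0=\beta L$ with $\beta>0$,
and let $L\to\infty$. Second order perturbation theory gives the six values
\[
\ep=\tfrac12\pi L\lambda_i\pm\Big(\kappa+\frac{\pi}{4\beta}\sum_j|h_{ij}|^2\Big)
+O(1/L).
\]
With $p_{ij}=\exp(-\pi|h_{ij}|^2/\beta)$, eqn.~(\ref{main}) gives for example
\begin{equation}
\begin{aligned}
P(\nu_3\to\nu_3)&=p_{13}p_{23},&
P(\nu_3\to\bar\nu_3)&=0,\\
P(\nu_3\to\nu_2)&=p_{23}(1-p_{12})(1-p_{13}),&
P(\nu_3\to\bar\nu_2)&=p_{12}p_{13}(1-p_{23}),\\
P(\nu_3\to\nu_1)&=(1-p_{12})(1-p_{23}),&
P(\nu_3\to\bar\nu_1)&=p_{12}(1-p_{13}).
\end{aligned}
\end{equation}
These agree with~\cite{s6}. The limit requires $Lv_0\gg1$ and
$L\Delta m^2/2E\gg1$ for every splitting. Neither condition holds for the AGN
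scales of Section 2 with $L\sim r_g$, so the full formula is needed there.

\medskip\noindent{\it Escape through a falling potential.}
The same solution describes a neutrino that is created where the potential is
very large and then moves outward. Take
\begin{equation}
v(l)=v_0\coth(l/L),\qquad l>0,
\end{equation}
which behaves as $v_0L/l$ for $l\ll L$ and levels off at $v_0$. Let
${\cal P}_a$ be the sum, over the three neutrino flavors created at $l\to0$, of
the probability of leaving in level $a$. Then
\begin{equation}
{\cal P}_a=\frac{\sum_bP_{ab}\,e^{2(\ep_a-\ep_b)}-e^{-4\kappa}}{2\sinh4\kappa},
\label{esc}
\end{equation}
with $P_{ab}$ from eqn.~(\ref{main}). For antineutrinos the sum is
$1-{\cal P}_a$.

To see this, note that $\coth(l/L)=\tanh[(l+l_0)/L]$. The outgoing solutions of
the new problem are therefore the columns of
$\tilde\Psi(l)=\Psi_+(l+l_0)D^{-1}$, which is unitary for $l>0$. Near the
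origin $\tilde\Psi=\Phi(l)\,l^{-iv_0L\Sigma}K$ with $\Phi(0)=1$. Hence the
constant matrix $K$ is unitary, and ${\cal P}_a=\sum_{i=1}^3|K_{ia}|^2$. A
circuit of the origin multiplies $\tilde\Psi$ by
$K^\dagger e^{4\kappa\Sigma}K$. By eqn.~(\ref{mon}) this matrix equals
$DSD^{-2}S^\dagger D$. Comparing diagonal elements,
\[
{\cal P}_a\,e^{4\kappa}+(1-{\cal P}_a)\,e^{-4\kappa}
=\sum_bP_{ab}\,e^{2(\ep_a-\ep_b)},
\]
which is eqn.~(\ref{esc}). By the Cauchy--Schwarz inequality, ${\cal P}_a$ is
also the largest probability of reaching level $a$ from any superposition of
the three neutrino flavors.

\begin{center}
\subsection*{4. Magnetic Moment Bound and Flux Modifications}
\end{center}

We return to the profile (\ref{prof}) and number the levels in increasing
order. The diagonal part of eqn.~(\ref{unit}) is the sum rule
\begin{equation}
\sum_aP_{ab}\sinh^2(\ep_a-\ep_b)=\sinh^2(\pi Lv_0).
\label{sum}
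\end{equation}
It turns the adiabaticity estimate of~\cite{roy,rw} into an inequality.

Let $|\mu|^2=\sum_{i<j}|\mu_{ij}|^2$, $R=(|\mu|^2|B|^2+v_0^2)^{1/2}$ and
$\Delta=(m_{\max}^2-m_{\min}^2)/2E$. The singular values of $h$ are $|\mu||B|$
(twice) and $0$. The eigenvalues of $H_--\Lambda$ are therefore
$-R,-R,-|v_0|,|v_0|,R,R$. By Weyl's inequality, adding $\Lambda$ shifts each
ordered eigenvalue by an amount between $\lambda_{\min}$ and $\lambda_{\max}$.
So the pairs of levels $(1,2)$, $(3,4)$ and $(5,6)$ are separated by at least
$g=R-|v_0|-\Delta$.

Suppose that $g\ge2|v_0|$. By eqn.~(\ref{sum}) the probability of leaving a
pair is at most
\[
\frac{\sinh^2(\pi Lv_0)}{\sinh^2(\pi Lg/2)}\le e^{-\pi L(g-2|v_0|)} .
\]
Since $P_{aa}=0$, a neutrino that stays in its pair must go to the other
member. For any $0<\eta<1$ we conclude that
\begin{equation}
P_{12},\,P_{34},\,P_{56}\ge1-\eta\qquad\mbox{if}\qquad
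R\ge3|v_0|+\Delta+\frac{\ln(1/\eta)}{\pi L}.
\label{bound}
\end{equation}
This holds however $|\mu|$ is shared among the three moments. Take the black
hole of Section 2 with $L=1/v_0=r_g$, $|B|=1$~Tesla, $E\ge1$~PeV and
$m_{\max}^2-m_{\min}^2=2.5\times10^{-3}\,{\rm eV}^2$. Then
$|\mu|\ge8\times10^{-14}\mu_B$ ensures probabilities of at least 99\%.

To obtain fluxes we need assumptions about the rest of the path, and we make
the usual ones~\cite{rw,parke}. Interference between different levels averages
out over the production region, and $|B|$ changes adiabatically outside the
layer, where $v=\mp v_0$. We take all three moments to be nonzero, so that by
eqn.~(\ref{cof}) the levels keep their order as the field fades. For normal
mass ordering and $2v_0>\Delta$, the levels $1,\dots,6$ connect at zero field
to
\[
\mbox{in: }(\nu_1,\nu_2,\nu_3,\bar\nu_1,\bar\nu_2,\bar\nu_3),\qquad
\mbox{out: }(\bar\nu_1,\bar\nu_2,\bar\nu_3,\nu_1,\nu_2,\nu_3).
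\]
If $w_b$ is the fraction produced in level $b$ and $U$ is the lepton mixing
matrix, the fractions at the Earth are
\begin{equation}
f_{\bar\nu_\alpha}=\sum_{i,b}|U_{\alpha i}|^2P_{ib}\,w_b,\qquad
f_{\nu_\alpha}=\sum_{i,b}|U_{\alpha i}|^2P_{i+3,b}\,w_b .
\label{flux}
\end{equation}
When eqn.~(\ref{bound}) applies, the dominant transitions are
\[
\nu_1\to\bar\nu_2,\quad\nu_2\to\bar\nu_1,\quad\nu_3\to\nu_1,\quad
\bar\nu_1\to\bar\nu_3,\quad\bar\nu_2\to\nu_3,\quad\bar\nu_3\to\nu_2 .
\]

As an illustration, let the neutrinos be produced before they enter the field,
and use the approximate values $|U_{ei}|^2=(\frac23,\frac13,0)$ and
$|U_{\mu i}|^2=|U_{\tau i}|^2=(\frac16,\frac13,\frac12)$.

The source considered in~\cite{roy,rw} has flavor ratio $1:2:0$ and equal
numbers of neutrinos and antineutrinos. Then every $w_b$ is $\frac16$, and
eqn.~(\ref{flux}) gives $1:1:1$ whatever the moments are. The muon neutrino
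flux is halved, but vacuum mixing alone does the same.

A photohadronic source is more informative. The $\pi^+$ decay chain yields
$\nu_e+\nu_\mu+\bar\nu_\mu$, so that $w=(5,4,3,1,2,3)/18$. Without magnetic
moments the flavor ratio at the Earth is $1:1:1$ and $f_{\bar\nu_e}=4/54$. With
complete conversion the ratio is $11:8:8$ and $f_{\bar\nu_e}=13/54$. The
$\bar\nu_e$ flux, which is measured by the resonance
$\bar\nu_ee\to W^-$~\cite{glashow}, is then larger by a factor $13/4$. Under
the condition in eqn.~(\ref{bound}) the factor is at least
$\frac{13}{4}(1-\eta)$.

\begin{center}
\subsection*{5. Conclusions}
\end{center}

Three Majorana neutrinos crossing a hyperbolic tangent reversal of the
gravitational potential form an exactly solvable system.
Eqn.~(\ref{main}) gives every transition probability, from sudden to adiabatic
passage and for any overlap of the resonances. It replaces the two flavor
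estimates of~\cite{roy,rw} and contains the exact results of~\cite{dk}
and~\cite{s6} as limits. It also yields the escape probabilities (\ref{esc}),
and the sum rule behind it yields the condition (\ref{bound}) on the magnetic
moment.

The profile and the constant field strength are a model of the resonance
region; we have not derived them for a particular Kerr geodesic and
magnetosphere. The escape probabilities are summed over the initial flavor, and
the fluxes of Section 4 assume adiabatic propagation outside the layer. Under
these conditions the clearest signal of the conversion is a change in the
electron antineutrino flux from a photohadronic source.

\end{document}
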